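\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Op{{\rm Op}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\V{{\mathbb V}}
\def\fv{{\mathfrak v}}
\def\fz{{\mathfrak z}}
\def\cR{{\mathcal R}}
\def\cQ{{\mathcal Q}}
\def\TG{T_{\rm GCC}}

\begin{document}
\title[]{The vertical control condition suffices\\
for the Schr\"odinger equation\\
on nilmanifolds of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subelliptic Schr\"odinger equation with an analytic potential on a compact quotient of a group of Heisenberg type. We prove that it is observable from an open set as soon as the time exceeds the geometric control time of the vertical flow. No condition on horizontal curves is needed, which proves a conjecture of Fermanian Kammerer and Letrouit. On Heisenberg nilmanifolds we also find the exact minimal time, grazing rays included, for every measurable set whose interior meets all the fibres. Finally, analyticity cannot be weakened to smoothness: on every group of Heisenberg type we construct a real smooth potential that has a compactly supported eigenfunction.
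\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the time needed to control the Schr\"odinger equation of a sub-Laplacian on a nilmanifold of Heisenberg type. Such a manifold is a torus bundle over a torus, and we show that this time is governed by straight motion inside the fibres alone. We first fix the notation and recall what is known.

\subsection{The manifold and the equation}
Let $\fv$ and $\fz$ be Euclidean spaces of dimensions $2d\geq2$ and $p\geq1$, identified with their duals. Let $[\cdot,\cdot]:\fv\times\fv\to\fz$ be a skew-symmetric bilinear map, and define $J_\lambda$, for $\lambda\in\fz$, by $J_\lambda v\cdot v'=\lambda\cdot[v,v']$. We assume that $J_\lambda^2=-|\lambda|^2{\rm Id}$. By polarization,
\begin{equation}\label{e:bracket}
[v,J_\lambda v]=|v|^2\lambda .
\end{equation}
The associated {\it H-type group} is $G=\fv\times\fz$ with the law $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$. For $p=1$ it is the Heisenberg group $\mathbf H^d$.

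Let $M=\Gamma\backslash G$, where $\Gamma$ is a discrete cocompact subgroup. We write $xe^v$ and $xe^z$ for the right translates of $x$ by $(v,0)$ and $(0,z)$. For $a\in\fv$, let $X_af(x)=\frac d{ds}f(xe^{sa})|_{s=0}$. Given an orthonormal basis $(a_j)$ of $\fv$, we set, on $G$ and on $M$,
$$\nabla_H=(X_{a_j})_{1\leq j\leq 2d},\qquad \Delta=\sum_{j=1}^{2d}X_{a_j}^2,\qquad L=-\frac12\Delta .$$
For a real-valued potential $\V$ on $M$, we consider
\begin{equation}\label{e:S}
i\partial_tu+\frac12\Delta u+\V u=0,\qquad u(0)\in L^2(M).
\end{equation}
The norm of $L^2(M)$ is denoted by $\|\cdot\|$.

\subsection{Observability and the geometric conditions}
Given $b\in L^\infty(M)$ and $T>0$, we ask whether there is a constant $C$ such that all solutions of \eqref{e:S} satisfy
\begin{equation}\label{obs}
\|u(0)\|^2\leq C\int_0^T\|b\,u(t)\|^2dt .
\end{equation}
For $b={\bf 1}_U$ this is {\it observability} from $U$ in time $T$. By duality, it is equivalent to exact controllability in $L^2(M)$ with controls in $L^2((0,T)\times U)$.

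Following Fermanian Kammerer and Letrouit \cite{FL}, let $\TG(U)\in[0,+\infty]$ be the infimum of the times $T$ for which the following vertical condition holds.

\medskip
{\bf (H-GCC)} For all $x\in M$ and all unit $\theta\in\fz$, there is $t\in(0,T)$ such that $xe^{td\theta/2}\in U$.
\medskip

They also introduce a horizontal condition {\bf (A)}, which asks that every straight horizontal line meet $U$. For analytic $\V$ and open $U$, their Theorem~1.4 states that observability holds if $U$ satisfies {\bf (A)} and $T>\TG(U)$, and that it fails if $T\leq\TG(\overline U)$. They conjecture that {\bf (A)} is superfluous \cite[Remark~3.2]{FL}. They point out two further limitations: the analyticity of $\V$, and the times between $\TG(\overline U)$ and $\TG(U)$ \cite[Remarks~3.4 and~4.7]{FL}.

\subsection{Main results}
Our first result proves the conjecture on all H-type nilmanifolds.

\begin{theorem}\label{t:main}
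Let $\V$ be analytic.
\begin{enumerate}
\item If $U\subset M$ is open and $T>\TG(U)$, then \eqref{e:S} is observable, and hence controllable, from $U$ in time $T$.
\item If $b$ is continuous, then \eqref{obs} holds if and only if $T>\TG(\{b\neq0\})$.
\end{enumerate}
\end{theorem}

The second result deals with grazing rays when $p=1$. In this case $\fz=\R$, and the fibres $\{xe^z:z\in\R\}$ are circles. For measurable $U$, set
$$\mathfrak m_T(U)=\operatorname*{ess\,inf}_{x\in M}\int_0^T{\bf 1}_U(xe^{td/2})\,dt,\qquad T_{\rm ess}(U)=\inf\{T:\mathfrak m_T(U)>0\}.$$
Since $\mathfrak m_T(U)$ is non-decreasing and Lipschitz in $T$, it is positive exactly when $T>T_{\rm ess}(U)$. For open $U$, one has $\TG(\overline U)\leq T_{\rm ess}(U)\leq\TG(U)$.

\begin{theorem}\label{t:exact}
Let $G=\mathbf H^d$ and let $\V$ be analytic. Let $U$ be a measurable set whose interior meets every fibre, for instance any open set with $\TG(U)<+\infty$. Then \eqref{e:S} is observable from $U$ in time $T$ if and only if $T>T_{\rm ess}(U)$.
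\end{theorem}

The third result shows that both theorems are false for smooth potentials, whatever $M$ is.

\begin{theorem}\label{t:smooth}
On every H-type group there are real-valued $u,W\in C_c^\infty(G)$ with $u\not\equiv0$ and $\Delta u=Wu$. Consequently, for every non-empty open set $\mathcal B\subset M$, there is a real $\V\in C_c^\infty(\mathcal B)$ such that \eqref{e:S} is not observable from $M\setminus\mathcal B$ in any time.
\end{theorem}

Note that the complement of a small closed ball satisfies {\bf (A)} and has a small $\TG$.

\medskip

The minimal time comes from waves travelling vertically at the speeds $n+d/2$, $n\in\N$. They were identified in \cite{BGX} and studied on H-type groups in \cite{FF}. Apart from \cite{FL}, the closest result is that of Burq and Sun \cite{BS}, who found the optimal time for the Grushin equation observed from horizontal strips. The quantity $\mathfrak m_T$ is a vertical version of the generalized control condition of Burq and G\'erard \cite{BG}. As for Theorem~\ref{t:smooth}, Bahouri \cite{Ba} showed that smooth potentials can destroy local unique continuation for a class of sums of squares that contains the sub-Laplacian of $\mathbf H^1$. Here we need more: a real potential, a compactly supported solution, and arbitrary $d$ and $p$.

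For sharp cut-offs $b={\bf 1}_U$, we do not decide the range $\TG(\overline U)<T\leq\TG(U)$ when $p\geq2$, nor when $p=1$ and the interior of $U$ misses a fibre. For $p\geq2$, this question involves the observation of waves on a flat torus from a rough set. That is the subject of a conjecture of \cite{BG}; see \cite{JS} for recent progress.

\subsection{Strategy of the proof}
The operator $L$ commutes with vertical translations. At vertical frequency $\lambda\neq0$, its eigenvalues are the {\it Landau levels} $(n+d/2)|\lambda|$. Classically, they correspond to helices lying over circles of radius about $\sqrt{2n/|\lambda|}$.

If observability fails at high frequency, a pigeonhole argument selects pairs $(\lambda_k,n_k)$ near which it already fails. We recentre the solutions there and pass to the limit. We obtain a non-zero distribution $F(t,z)$ on a single fibre, which vanishes on the trace of $U$. There are three cases, according to $\kappa=\lim(n_k+d/2)/|\lambda_k|$.
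\begin{itemize}
\item If $\kappa=\infty$, or if there are few resonances, $F$ is constant in some vertical direction.
\item If $\kappa=0$ and there are many resonances, $F$ solves a transport equation.
\item If $0<\kappa<\infty$ and there are many resonances, $F$ solves a Schr\"odinger equation with symbol $\frac\kappa2(|\mu|^2-3(\theta\cdot\mu)^2)$, where $|\theta|=1$. This form is indefinite for $p\geq2$, but it is non-degenerate, so analytic singularities propagate along vertical lines.
\end{itemize}
In each case {\bf (H-GCC)} forces $F=0$.

The recentring is in the spirit of the method of limit operators. The reduction to an averaged equation on a resonant lattice is modelled on the work of Anantharaman, Maci\`a and Fermanian Kammerer on integrable systems \cite{AM,AFM}. For $\kappa=\infty$ we use the mechanism by which a magnetic field equidistributes eigenfunctions on the $2$-torus, due to Morin and Rivi\`ere \cite{MR} (see also \cite{Le}), together with the Mautner phenomenon of homogeneous dynamics. Low frequencies are removed by the argument of Bardos, Lebeau and Rauch \cite{BLR}. We do not rely on the results of \cite{FL}; see Remark~\ref{r:lines}.

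Section~\ref{s:tools} contains the tools and Section~\ref{s:suff} proves the sufficiency of {\bf (H-GCC)}. Its necessity and Theorem~\ref{t:exact} are proved in Section~\ref{s:nec}. Section~\ref{s:smooth}, which can be read independently, proves Theorem~\ref{t:smooth}.

\section{Harmonic and semi-classical analysis on the nilmanifold}\label{s:tools}

\subsection{Vertical Fourier modes and Landau levels}
The intersection $\Gamma\cap\fz$ is a lattice in $\fz$, and the projection $\Gamma_\fv$ of $\Gamma$ is a lattice in $\fv$ \cite[Chapter~5]{CG}. Thus the torus $\T=\fz/(\Gamma\cap\fz)$ acts freely on $M$, and the quotient is the torus $M_\fv=\fv/\Gamma_\fv$. The Haar measures of $M$, $\T$ and $M_\fv$ are normalized to have mass one.

Let $\Lambda\subset\fz$ be the lattice of frequencies of $\T$. For $\lambda\in\Lambda$, let $P_\lambda$ be the orthogonal projection onto
$$L^2_\lambda=\{f\in L^2(M):f(xe^z)=e^{i\lambda\cdot z}f(x)\}.$$
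For $a\in C^\infty(M)$ we write $a_\mu=P_\mu a$. Multiplication by $a_\mu$ maps $L^2_\lambda$ to $L^2_{\lambda+\mu}$. The norms $\|a_\mu\|_\infty$ decay rapidly, and they decay exponentially if $a$ is analytic.

The operator $L$ is self-adjoint, has compact resolvent and commutes with $P_\lambda$. By the Stone--von Neumann theorem, for $\lambda\ne0$ it acts on $L^2_\lambda$ as a direct sum of harmonic oscillators with spectrum $|\lambda|(\N+d/2)$, where $\N=\{0,1,\dots\}$. We set
$$\Sigma=\{(\lambda,E):\lambda\in\Lambda\setminus\{0\},\ E=(n+d/2)|\lambda|,\ n\in\N\},$$
and we call $n$ the {\it level} of $(\lambda,E)$. Let $\Pi_{\lambda,E}$ be the projection onto $L^2_\lambda\cap\ker(L-E)$, and let $\Pi_n$ be the sum of the $\Pi_{\lambda,E}$ of level $n$.

\begin{lemma}\label{l:level}
Fix $n\in\N$, $\mu\in\Lambda$ and $a\in C^\infty(M)$. If $|\lambda|$ is large and $g\in L^2_\lambda$ satisfies $\|g\|\leq1$ and $\|(L-(n+d/2)|\lambda|)g\|\leq1$, then
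$$\|(1-\Pi_n)(a_\mu g)\|\leq C|\lambda|^{-1/2}.$$
Moreover, $[\Pi_n,a]$ is compact.
\end{lemma}

\begin{proof}
We have $\|\nabla_Hg\|^2=2(Lg,g)\leq C|\lambda|$, so $\|(L-(n+d/2)|\lambda+\mu|)(a_\mu g)\|\leq C|\lambda|^{1/2}$. The other eigenvalues of $L$ on $L^2_{\lambda+\mu}$ are at distance at least $|\lambda+\mu|$, and the estimate follows. Hence $(1-\Pi_n)a_\mu\Pi_n$ is an orthogonal sum of finite rank operators whose norms tend to $0$, so it is compact. We conclude by summing over $\mu$ and taking adjoints.
\end{proof}

\subsection{Limits relative to a sequence of eigenfunctions}\label{s:R}
In the rest of this section, $(\lambda_k,E_k)\in\Sigma$ is a sequence with $E_k\to+\infty$, and $g_k$ is a unit vector in the range of $\Pi_{\lambda_k,E_k}$. To avoid repeated extractions, limits in $k$ are taken along a fixed non-principal ultrafilter, and ``for large $k$'' means for $k$ in a set of this ultrafilter. We set
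$$\nu_k=\frac{E_k}{|\lambda_k|}\in\N+\frac d2,\qquad\theta_k=\frac{\lambda_k}{|\lambda_k|},\qquad\theta=\lim\theta_k,\qquad\kappa=\lim\frac{\nu_k}{|\lambda_k|}\in[0,\infty].$$

If $\kappa=0$, our phase space is $\mathcal X=M$, and $\Op_k(a)$ is multiplication by $a$. If $\kappa>0$, it is $\mathcal X=T^*M$, and $\Op_k$ is the usual semi-classical quantization \cite[Chapter~14]{Zw} with parameter $h_k=(2E_k)^{-1/2}$. Using left-invariant frames, we write the points of $T^*M$ as $(x,\omega,\zeta)\in M\times\fv\times\fz$. In both cases $\T$ acts on $\mathcal X$ through $x$, and we define the semi-classical measure $m$ by
$$\lim(\Op_k(a)g_k,g_k)=\int a\,dm,\qquad a\in C_c^\infty(\mathcal X).$$
It is a probability measure. Indeed, if $\kappa>0$ then $h_k|\lambda_k|\to(2\kappa)^{-1/2}$, so $g_k$ is an eigenfunction of the elliptic operator $-h_k^2(\Delta+\Delta_z)$ with a bounded eigenvalue. In that case $m$ is supported in
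$$\{|\omega|=1,\ \zeta=(2\kappa)^{-1/2}\theta\},$$
and its defining formula extends to semi-classical differential operators.

By the symbolic calculus, $\|\Op_k(a)g_k\|\to\|a\|_{L^2(m)}$. So for every bounded sequence $(f_k)$ in $L^2(M)$ there is a unique $\cR(f_k)\in L^2(m)$ such that
$$\lim(f_k,\Op_k(a)g_k)=\int\cR(f_k)\,\overline a\,dm,\qquad a\in C_c^\infty(\mathcal X).$$
One can think of it as the limit of the ratio $f_k/g_k$. The map $\cR$ is linear and, for $c\in C^\infty(M)$,
\begin{equation}\label{e:R}
\|\cR(f_k)\|_{L^2(m)}\leq\lim\|f_k\|,\qquad\cR(cf_k)=c\,\cR(f_k),\qquad\int\cR(f_k)\,dm=\lim(f_k,g_k).
\end{equation}
Conjugating $\Op_k(a)$ by vertical translations, we see that $m$ is $\T$-invariant and that
\begin{equation}\label{e:char}
f_k\in L^2_{\lambda_k+\mu}\quad\Longrightarrow\quad\cR(f_k)(\rho e^z)=e^{i\mu\cdot z}\cR(f_k)(\rho).
\end{equation}

Let $\kappa>0$, and let $\Phi^s$ be the Hamiltonian flow of $\frac12|\omega|^2$, the principal symbol of $h_k^2L$. It preserves $|\omega|$ and $\zeta$, and $\Phi^s(x,\omega,0)=(xe^{s\omega},\omega,0)$. Set $\mathcal U_k(s)=e^{ish_k(L-E_k)}$. Egorov's theorem gives
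\begin{equation}\label{e:egorov}
\mathcal U_k(s)\Op_k(a)g_k=\Op_k(a\circ\Phi^s)g_k+O(h_k),
\end{equation}
locally uniformly in $s$. Hence $m$ is $\Phi^s$-invariant and $\cR(\mathcal U_k(s)f_k)=\cR(f_k)\circ\Phi^s$. If $(L-E_k)f_k$ is bounded, then $\mathcal U_k(s)f_k=f_k+O(h_k)$, so
\begin{equation}\label{e:inv}
\cR(f_k)\circ\Phi^s=\cR(f_k).
\end{equation}

\subsection{Helices of large radius}

\begin{lemma}\label{l:large}
Assume that $\kappa=\infty$. Let $f_k\in L^2_{\lambda_k+\mu}$ be such that $f_k$ and $(L-E_k)f_k$ are bounded. If $\theta\cdot\mu\neq0$, then $\cR(f_k)=0$.
\end{lemma}

\begin{proof}
Here $\zeta=0$ on the support of $m$, and we omit this variable. Let $\sigma$ be the image of $m$ under $(x,\omega)\mapsto\omega$.

We first show that $\sigma$ is invariant under the rotations $e^{sJ_\theta}$. Set $D_a=-ih_kX_a$. On $L^2_{\lambda_k}$ we have $[X_a,X_{a'}]=iJ_{\lambda_k}a\cdot a'$, so $[L,D_a]=i|\lambda_k|D_{J_{\theta_k}a}$. Since $g_k$ is an eigenfunction, for all $a_1,\dots,a_r\in\fv$,
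$$0=\frac1{i|\lambda_k|}([L,D_{a_1}\cdots D_{a_r}]g_k,g_k)=\sum_{l=1}^r(D_{a_1}\cdots D_{J_{\theta_k}a_l}\cdots D_{a_r}g_k,g_k).$$
In the limit, $\int J_\theta\omega\cdot\nabla q(\omega)\,d\sigma=0$ for every polynomial $q$, which proves the invariance.

Next we show that $m$ is invariant under $\Xi^r(x,\omega)=(xe^{rJ_\theta\omega},\omega)$. Let $e^{i\xi\cdot v}$ be a character of $M_\fv$, and let $\sigma_\xi$ be the image of $e^{i\xi\cdot v}m$ under $(x,\omega)\mapsto\omega$. Then $|\sigma_\xi|\leq\sigma$. By $\Phi^s$-invariance, $\sigma_\xi$ is carried by $\{\xi\cdot\omega=0\}$. The set $\{\xi\cdot\omega=0,\ \xi\cdot J_\theta\omega\neq0\}$ meets each orbit of $e^{sJ_\theta}$ in at most two points, so it is $\sigma$-negligible. Hence $\sigma_\xi$ is carried by $\{\xi\cdot J_\theta\omega=0\}$. It follows that $m$ and $\Xi^r_*m$ have the same image in $M_\fv\times\fv$. Both are $\T$-invariant, so they are equal.

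Finally, let $f=\cR(f_k)$ and $f^r=f\circ\Xi^r$. By \eqref{e:bracket}, $e^{s\omega}e^{rJ_\theta\omega}=e^{rJ_\theta\omega}e^{s\omega}e^{rs\theta}$ when $|\omega|=1$. Then \eqref{e:char} and \eqref{e:inv} give $f^r\circ\Phi^s=e^{irs\,\theta\cdot\mu}f^r$. Therefore $f^r$ is orthogonal to $f$ for every $r\neq0$. But $f^r\to f$ in $L^2(m)$ as $r\to0$, so $f=0$.
\end{proof}

\subsection{Helices of bounded radius and resonances}
Assume now that $\kappa<\infty$, which implies $|\lambda_k|\to\infty$. For $\mu\in\Lambda$, let $E_k+e_k(\mu)$ be a point of $|\lambda_k+\mu|(\N+d/2)$ closest to $E_k$, and let $\Pi_k^\mu=\Pi_{\lambda_k+\mu,E_k+e_k(\mu)}$. We define
$$S=\{\mu\in\Lambda:\lim|e_k(\mu)|<\infty\},\qquad\cQ(\mu)=\frac\kappa2\left(|\mu|^2-3(\theta\cdot\mu)^2\right).$$

\begin{lemma}\label{l:res}
The set $S$ is a subgroup of $\Lambda$. If it spans $\fz$, there is $\beta\in\fz$ such that
$$\lim e_k(\mu)=\beta\cdot\mu+\cQ(\mu),\qquad\mu\in S.$$
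If in addition $\kappa=0$, then $\nu_k$ is equal to a constant $\nu$ for large $k$, and $\beta=\nu\theta$.
\end{lemma}

\begin{proof}
Write $E_k+e_k(\mu)=|\lambda_k+\mu|(\nu_k-j_k)$ with $j_k\in\Z$. The expansion
$$|\lambda_k+\mu|=|\lambda_k|+\theta_k\cdot\mu+\frac{|\mu|^2-(\theta_k\cdot\mu)^2}{2|\lambda_k|}+O(|\lambda_k|^{-2})$$
gives $e_k(\mu)/|\lambda_k+\mu|=\kappa\,\theta\cdot\mu-j_k+o(1)$. Thus $\mu\in S$ implies $\kappa\,\theta\cdot\mu\in\Z$.

Conversely, suppose that $\kappa\,\theta\cdot\mu\in\Z$. This is an admissible value of $j_k$, since either $\kappa=0$ or $\nu_k\to\infty$. Hence $j_k=\kappa\,\theta\cdot\mu$ for large $k$, and the same expansion gives
$$e_k(\mu)=\beta_k\cdot\mu+\cQ(\mu)+o(1),\qquad\beta_k=\nu_k\theta_k-\kappa|\lambda_k|\theta .$$
So $S=\{\mu:\kappa\,\theta\cdot\mu\in\Z,\ \lim|\beta_k\cdot\mu|<\infty\}$, which is a group. If it spans $\fz$, then $\beta_k$ has a finite limit $\beta$. For $\kappa=0$ we have $\beta_k=\nu_k\theta_k$, whence the last claim.
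\end{proof}

For $f\in L^2(m)$, we set $\mathcal Af=f$ if $\kappa=0$. If $\kappa>0$, we set
$$\mathcal Af=\frac1\ell\int_0^\ell f\circ\Phi^s\,ds,\qquad\ell=2\pi\sqrt{2\kappa},$$
which is the average over one turn of the helix.

\begin{lemma}\label{l:av}
Assume that $S$ spans $\fz$. If $\mu\in S$ and $f_k\in L^2_{\lambda_k+\mu}$ is bounded, then $\cR(\Pi_k^\mu f_k)=\mathcal A\,\cR(f_k)$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $g_k$ and $\Pi_k^\mu$ have the same fixed level for large $k$. By Lemma~\ref{l:level},
$$((1-\Pi_k^\mu)f_k,ag_k)=(f_k,(1-\Pi_k^\mu)a_\mu g_k)\to0 .$$
If $\kappa>0$, set $\ell_k=2\pi/(h_k|\lambda_k+\mu|)$, so that $\ell_k\to\ell$. On $L^2_{\lambda_k+\mu}$ the eigenvalues of $L$ are equally spaced, so in operator norm
$$\Pi_k^\mu=\frac1{\ell_k}\int_0^{\ell_k}e^{-ish_ke_k(\mu)}\mathcal U_k(s)\,ds=\frac1\ell\int_0^\ell\mathcal U_k(s)\,ds+o(1).$$
The claim follows from \eqref{e:egorov}.
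\end{proof}

\section{Proof of the sufficiency of the vertical condition}\label{s:suff}

In this section and the next, $\V$ is analytic. We call a sequence $(u_k)$ of solutions of \eqref{e:S} {\it invisible} from $(0,T)\times U$ if
$$\|u_k(0)\|=1,\qquad u_k(0)\rightharpoonup0,\qquad\|u_k\|_{L^2((0,T)\times U)}\to0 .$$

\subsection{Proof of observability at high frequency}

\begin{proposition}\label{p:key}
Let $U$ be open with $\TG(U)<+\infty$, and let $T>0$. If $(u_k)$ is invisible from $(0,T)\times U$, then there is $n\in\N$ such that $(2n+d)T\leq d\,\TG(U)$ and $\|\Pi_nu_k(0)\|\not\to0$. In particular, no invisible sequence exists if $T>\TG(U)$.
\end{proposition}

We shall use two classical facts about the analytic wave front set $WF_A$ of a distribution $F$.
\begin{itemize}
\item[(F1)] Suppose that $F$ is annihilated by a differential operator with analytic coefficients and real principal symbol $q(y,\xi)$. Then $WF_A(F)\subset\{q=0\}$, and a null bicharacteristic along which $\partial_\xi q\neq0$ is either contained in $WF_A(F)$ or disjoint from it \cite{H71,Han}.
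\item[(F2)] The exterior normals to ${\rm supp}\,F$ belong to $WF_A(F)$. A closed set is invariant under the flow of any smooth vector field that is orthogonal to all its exterior normals \cite[Section~8.5]{H}.
\end{itemize}

\begin{proof}
We argue by contradiction. Assume that $\Pi_nu_k(0)\to0$ for each of the finitely many $n$ with $(2n+d)T\leq d\,\TG(U)$. Let $I=(0,T)$, and fix a real $\chi\in C^\infty(M)$ with $\{\chi\neq0\}=U$.

\medskip
\noindent$\bullet$ {\it Some mass lies at non-zero vertical frequencies.}
Since $U$ meets every fibre, $P_0(\chi^2)$ is bounded below. Thus $\|P_0f\|\leq C\|\chi P_0f\|$, and $\|f\|\leq C(\|\chi f\|+\|(1-P_0)f\|)$ for all $f$. By Duhamel's formula,
\begin{equation}\label{e:duh}
\|e^{itL}u_k(t)-u_k(0)\|\leq t\|\V\|_\infty .
\end{equation}
Hence $1\leq C(\|\chi u_k(t)\|+\|(1-P_0)u_k(0)\|+t\|\V\|_\infty)$. Averaging over small $t$, we get $\liminf\|(1-P_0)u_k(0)\|>0$.

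Since $u_k(0)\rightharpoonup0$, there is $R_k\to\infty$ such that ${\bf 1}_{L<R_k}u_k(0)\to0$. Let $\Sigma_k$ be the set of $(\lambda,E)\in\Sigma$ with $E\geq R_k$ whose level satisfies
\begin{equation}\label{e:fast}
(2n+d)T>d\,\TG(U).
\end{equation}
Fix $\varphi\in C_c^\infty(I)$, non-negative, of integral one and supported close enough to $0$. Set $y_k=\int\varphi(t)e^{itL}u_k(t)\,dt$. By our assumption and \eqref{e:duh}, after discarding finitely many $k$,
\begin{equation}\label{e:lower}
\sum_{s\in\Sigma_k}\|\Pi_sy_k\|^2\geq c>0 .
\end{equation}

\medskip
\noindent$\bullet$ {\it Choice of a point in the joint spectrum.}
For $f\in L^2(I\times M)$, $s=(\lambda,E)\in\Sigma$, $\phi\in L^2(I)$ and $\mu\in\Lambda$, set
$$f^s[\phi,\mu]=\int_I\phi(t)e^{iEt}P_{\lambda+\mu}f(t)\,dt,\qquad
\|f\|_s^2=\sum_{j\in\Z,\,\mu\in\Lambda}\frac{\|f^s[\phi_j,\mu]\|^2}{\langle j\rangle^2\langle\mu\rangle^{2p}},$$
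where $\phi_j(t)=e^{2\pi ijt/T}$. For fixed $\lambda$, the energies $E$ form an arithmetic progression of step $|\lambda|$, and this step is bounded below. Bessel's inequality and the summability of the weights give
$$\sum_{s\in\Sigma}\|f\|_s^2\leq C\|f\|_{L^2(I\times M)}^2 .$$
Let $\eps_k=\|\chi u_k\|_{L^2(I\times M)}+1/k$, which tends to $0$. Comparing the last bound with \eqref{e:lower}, we find $s_k=(\lambda_k,E_k)\in\Sigma_k$ such that $\alpha_k:=\|\Pi_{s_k}y_k\|>0$ and
\begin{equation}\label{e:pigeon}
\|u_k\|_{s_k}^2+\eps_k^{-2}\|\chi u_k\|_{s_k}^2\leq C\alpha_k^2 .
\end{equation}
We apply Section~\ref{s:R} with $g_k=\alpha_k^{-1}\Pi_{s_k}y_k$, and we abbreviate $f_k[\phi,\mu]=\alpha_k^{-1}f_k^{s_k}[\phi,\mu]$. By construction,
\begin{equation}\label{e:one}
(u_k[\varphi,0],g_k)=1 .
\end{equation}

Let $\phi\in C_c^\infty(I)$. Expanding $\phi$ in the $\phi_j$ and using \eqref{e:pigeon}, we get
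$$\|u_k[\phi,\mu]\|\leq C\|\phi\|_{H^1}\langle\mu\rangle^p,\qquad(\chi u_k)[\phi,\mu]\to0 .$$
Hence, for $a\in C^\infty(M)$, the series
\begin{equation}\label{e:conv}
(au_k)[\phi,\mu]=\sum_{\mu'\in\Lambda}a_{\mu-\mu'}\,u_k[\phi,\mu']
\end{equation}
converges uniformly in $k$. Integrating \eqref{e:S} by parts in time gives
\begin{equation}\label{e:quasi}
(L-E_k)u_k[\phi,\mu]=-iu_k[\phi',\mu]+(\V u_k)[\phi,\mu],
\end{equation}
and the right-hand side is bounded in $k$.

\medskip
\noindent$\bullet$ {\it The limit distributions.}
Set $F[\phi,\mu]=\cR(u_k[\phi,\mu])$. By \eqref{e:R} and \eqref{e:pigeon}, the function $\sum_{j,\mu}\langle j\rangle^{-2}\langle\mu\rangle^{-2p}|F[\phi_j,\mu]|^2$ is $m$-integrable. So for almost every $\rho\in\mathcal X$ these coefficients define a distribution $F_\rho$ on $I\times\T$, with
$$\langle F_\rho,\phi(t)e^{-i\mu\cdot z}\rangle=F[\phi,\mu](\rho).$$
Identities for $F_\rho$ need only be tested on countably many $\phi$, so we do not keep track of null sets.

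By \eqref{e:R} and \eqref{e:one}, $\int F[\varphi,0]\,dm=1$. We shall reach a contradiction by showing that $F_\rho=0$ for almost every $\rho$.

Let $x\in M$ be the base point of $\rho$, and let $U_x=\{z\in\T:xe^z\in U\}$. Applying $\cR$ to \eqref{e:conv} with $a=\chi$, we get $\chi(xe^z)F_\rho=0$. Therefore
\begin{equation}\label{e:vanish}
F_\rho=0\quad\text{on }I\times U_x .
\end{equation}
By {\bf (H-GCC)}, the open set $U_x$ meets every straight line of $\T$.

\medskip
\noindent$\bullet$ {\it The non-resonant cases.}
If $\kappa=\infty$, Lemma~\ref{l:large} and \eqref{e:quasi} give $F[\phi,\mu]=0$ whenever $\theta\cdot\mu\neq0$. Hence $\theta\cdot\nabla_zF_\rho=0$, and $F_\rho=0$ by \eqref{e:vanish}.

If $\kappa<\infty$, then \eqref{e:quasi} shows that $|e_k(\mu)|\,\|u_k[\phi,\mu]\|$ is bounded. Hence
\begin{equation}\label{e:spec}
F[\phi,\mu]=0\quad\text{for }\mu\notin S .
\end{equation}
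If $S$ does not span $\fz$, then $F_\rho$ is constant in a direction orthogonal to $S$, and again $F_\rho=0$.

\medskip
\noindent$\bullet$ {\it The resonant case.}
Assume that $\kappa<\infty$ and that $S$ spans $\fz$. For $\mu\in S$, we apply $\Pi_k^\mu$ and then $\cR$ to \eqref{e:quasi}. If $\kappa>0$, all the $F[\phi,\mu']$ are $\Phi^s$-invariant by \eqref{e:inv}. So Lemmas~\ref{l:res} and~\ref{l:av}, with \eqref{e:conv} and \eqref{e:spec}, give
$$(\beta\cdot\mu+\cQ(\mu))F[\phi,\mu]=-iF[\phi',\mu]+\sum_{\mu'\in S}(\mathcal A\V_{\mu-\mu'})\,F[\phi,\mu'].$$
Since $S$ is a group, this and \eqref{e:spec} mean that, with $D=-i\nabla_z$,
\begin{equation}\label{e:eff}
\big(i\partial_t-\beta\cdot D-\cQ(D)+W_\rho(z)\big)F_\rho=0,\qquad W_\rho(z)=\sum_{\mu\in S}(\mathcal A\V_\mu)(\rho)\,e^{i\mu\cdot z}.
\end{equation}
The function $W_\rho$ is analytic, because $|\mathcal A\V_\mu|\leq\|\V_\mu\|_\infty$.

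If $\kappa=0$, the equation reads $(\partial_t+(n+d/2)\theta\cdot\nabla_z)F_\rho=iW_\rho F_\rho$, where $n$ satisfies \eqref{e:fast}. The support of $F_\rho$ is a union of characteristics, and each characteristic meets $I\times U_x$ by \eqref{e:fast}. Thus $F_\rho=0$.

If $\kappa>0$, the form $\cQ$ is non-degenerate: it equals $-\kappa|\cdot|^2$ on $\R\theta$ and $\frac\kappa2|\cdot|^2$ on $\theta^\perp$. The principal symbol of \eqref{e:eff} at $(t,z;\tau,\xi)$ is $-\cQ(\xi)$. Suppose that such a point, with $\xi\neq0$, lies in $WF_A(F_\rho)$. By (F1), the support of $F_\rho$ contains the line $\{t\}\times(z+\R\nabla\cQ(\xi))$, which contradicts \eqref{e:vanish}. So $WF_A(F_\rho)\subset\{\xi=0\}$. By (F2), the support of $F_\rho$ is invariant under all translations in $z$, and by \eqref{e:vanish} it is empty.
\end{proof}

\subsection{Proof of observability}
We use Bony's unique continuation theorem: for analytic $\V$, an eigenfunction of $L-\V$ that vanishes on a non-empty open set vanishes on $M$ (\cite{Bon}, see also \cite[Theorem~1.12]{LL}).

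\begin{lemma}\label{l:blr}
Let $U$ be measurable with non-empty interior, and let $0<T'<T$. If no sequence is invisible from $(0,T')\times U$, then \eqref{e:S} is observable from $U$ in time $T$.
\end{lemma}

\begin{proof}
Let $\mathcal N_t$ be the closed space of data whose solution vanishes on $(0,t)\times U$. The space $\mathcal N_{T'}$ has finite dimension, since an orthonormal sequence in it would be invisible. As $\mathcal N_t$ decreases with $t$, it is equal to a fixed space $\mathcal N$ on some interval $[T_1,T_2]\subset[T',T]$ with $T_1<T_2$.

The propagator at time $t\in[0,T_2-T_1]$ maps $\mathcal N_{T_2}$ into $\mathcal N_{T_1}$. So $\mathcal N$ is invariant under the evolution, and it is spanned by eigenfunctions of $L-\V$. These vanish on $U$, so $\mathcal N=\{0\}$ and $\mathcal N_T=\{0\}$.

If observability failed, there would be normalized solutions tending to $0$ in $L^2((0,T)\times U)$. The weak limits of their data lie in $\mathcal N_T$, so they would form an invisible sequence.
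\end{proof}

Point (1) of Theorem~\ref{t:main} follows from Proposition~\ref{p:key} and Lemma~\ref{l:blr}, with $\TG(U)<T'<T$. If $b$ is continuous and $T>\TG(\{b\neq0\})$, then by compactness $T>\TG(\{|b|>\eta\})$ for some $\eta>0$. This gives the sufficiency in Point (2).

\section{Wave packets and the exact minimal time}\label{s:nec}

\subsection{A necessary condition}
As in \cite[Section~4]{FL}, we test the inequality on wave packets of the lowest level. Averaging over their centres allows us to treat rough weights.

\begin{proposition}\label{p:nec}
Let $b\in L^\infty(M)$, and assume that \eqref{obs} holds with constant $C$. Then, for every unit $\theta\in\fz$,
$$\int_0^T|b(xe^{td\theta/2})|^2dt\geq\frac1C\quad\text{for almost every }x\in M.$$
\end{proposition}

\begin{proof}
Choose $\lambda_k\in\Lambda$ with $|\lambda_k|\to\infty$ and $\lambda_k/|\lambda_k|\to\theta$, and set $E_k=d|\lambda_k|/2$. On $G$ we have
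\begin{equation}\label{e:twisted}
\Delta\big(e^{i\lambda\cdot z}f(v)\big)=e^{i\lambda\cdot z}\Big(\Delta_v+iJ_\lambda v\cdot\nabla_v-\frac14|\lambda|^2|v|^2\Big)f .
\end{equation}
Fix $\chi\in C_c^\infty(\fv)$, equal to $1$ near $0$ and with small support. For $y\in G$, define a unit vector $g=g_{k,y}\in L^2_{\lambda_k}$ by
\begin{equation}\label{e:wp}
g(\Gamma y(v,z))=c_k\,\chi(v)\,e^{i\lambda_k\cdot z-|\lambda_k||v|^2/4}
\end{equation}
for small $v$, and by $0$ elsewhere. By \eqref{e:twisted}, $(L-E_k)g\to0$.

Let $Z_\theta$ be the vertical derivative in the direction $\theta$. For $a\in C^\infty(M)$, Lemma~\ref{l:level} gives, uniformly in $y$, $\Pi_0(ag)=ag+o(1)$ and
$$(L-E_k)\Pi_0(ag)=\frac d2\sum_\mu(|\lambda_k+\mu|-|\lambda_k|)\,\Pi_0(a_\mu g)=-i\frac d2(Z_\theta a)g+o(1).$$
Let $a(t,x)$ be any smooth solution of $(\partial_t+\frac d2Z_\theta)a=i\V a$. Then $e^{-iE_kt}\Pi_0(a(t)g)$ solves \eqref{e:S} up to $o(1)$. By Duhamel's formula and \eqref{obs},
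$$\|a(0)g\|^2\leq C\int_0^T\|b\,a(t)g\|^2dt+o(1).$$
Now $|g_{k,y}(x)|^2$ depends only on $k$ and on the difference of the projections of $x$ and $y$ in $M_\fv$. So its average over $y$ in a fundamental domain is $1$. Since $|a(t,xe^{td\theta/2})|=|a(0,x)|$, we obtain
$$\int_M|a(0,x)|^2dx\leq C\int_M|a(0,x)|^2\int_0^T|b(xe^{td\theta/2})|^2dt\,dx .$$
As $a(0)$ is an arbitrary smooth function, the result follows.
\end{proof}

This proves the necessity in Theorem~\ref{t:exact}. If $b$ is continuous, the lower bound holds for all $x$ and $\theta$, and the integral stays positive when $T$ is decreased by less than $1/(C\|b\|_\infty^2)$. Hence $T>\TG(\{b\neq0\})$, and the proof of Theorem~\ref{t:main} is complete.

\begin{remark}\label{r:lines}
Multiply \eqref{e:wp} by $(v\cdot a+iv\cdot J_{\lambda_k/|\lambda_k|}a)^{n_k}$, where $a\in\fv\setminus\{0\}$ and $1\ll n_k\ll|\lambda_k|$, and normalize. By \eqref{e:twisted}, this gives quasimodes of $L$ of level $n_k$, with error $o(1)$, which concentrate on one fibre. Since $n_k\to\infty$, their semi-classical measure in the sense of \cite{FL} lies above non-trivial one-dimensional representations. Yet it is not invariant along horizontal lines. So the invariance stated in \cite[Proposition~2.12(2)]{FL}, through which {\bf (A)} is used there, does not hold in that generality. It is the regime $\kappa=\infty$ that carries this invariance. The statement of \cite[Theorem~1.4]{FL} is not affected, as Theorem~\ref{t:main} shows.
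\end{remark}

\subsection{End of the proof of Theorem~\ref{t:exact}}
Now $p=1$, so $\T$ is a circle and $D=-i\partial_z$. We have to rule out destructive interference between different levels on a rough set. The tool is a quantitative form of the fact that a derivative vanishes almost everywhere on a level set.

\begin{lemma}\label{l:rough}
Let $q$ be a polynomial of degree $r$, and let $\eta>0$. There is $C$ such that, for all $\eps>0$, all measurable $A\subset\T$ and all $f\in C^\infty(\T)$,
$$\|q(\eps D)f\|_{L^1(A)}\leq\eta\,\|\langle\eps D\rangle^{r+1}f\|_{L^2(\T)}+C\|f\|_{L^1(A)} .$$
\end{lemma}

\begin{proof}
By induction on the degree, it suffices to treat $q(\xi)=\xi$. We may assume that $f$ is real and that $\|\langle\eps D\rangle^2f\|_{L^2}=1$. For $s>0$,
$$\int_{\{|f|<s\}}|\eps f'|^2=-\int_\T\eps^2f''\max(-s,\min(f,s))\leq s .$$
The set $A\cap\{|f|\geq s\}$ has measure at most $\|f\|_{L^1(A)}/s$. By the Cauchy--Schwarz inequality,
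$$\|\eps f'\|_{L^1(A)}\leq s^{1/2}+(\|f\|_{L^1(A)}/s)^{1/2}\leq2s^{1/2}+s^{-3/2}\|f\|_{L^1(A)} .$$
We take $s=\eta^2/4$.
\end{proof}

By Lemma~\ref{l:blr}, it is enough to show that no sequence $(u_k)$ is invisible from $I\times U$, where $I=(0,T)$, when $\mathfrak m_T(U)>0$. Suppose that one is.

The interior of $U$ has a finite $\TG$. By Proposition~\ref{p:key}, there is $c\in\pm(\N+d/2)$ such that $\|\Pi^cu_k(0)\|\not\to0$, where $\Pi^c$ is the sum of the $\Pi_{\lambda,E}$ with $E=c\lambda$. We have $L\Pi^c=cD\Pi^c$. The commutator $[\Pi^c,\V]$ is compact by the proof of Lemma~\ref{l:level}, because $\lambda$ and $\lambda+\mu$ have the same sign for large $|\lambda|$. So $w_k=\Pi^cu_k$ satisfies $(\partial_t+c\partial_z-i\V)w_k\to0$ in $L^2(I\times M)$. Solving this transport equation and using $|c|\geq d/2$, we get
\begin{equation}\label{e:slow}
\|w_k\|_{L^2(I\times U)}^2\geq\frac d{2|c|}\,\mathfrak m_T(U)\,\|w_k(0)\|^2-o(1).
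\end{equation}
We shall show that $\phi w_k\to0$ in $L^2(I\times U)$ for every $\phi\in C_c^\infty(I)$. Since $\|w_k(t)\|\leq1$, this contradicts \eqref{e:slow}.

Set $f_k(\tau)=\int\phi(t)e^{i\tau t}u_k(t)\,dt$. By Plancherel's theorem, $f_k$ and $(L-\tau)f_k$ are bounded in $L^2(\R\times M)$, and $f_k\to0$ in $L^2(\R\times U)$. If $R_k\to\infty$ slowly enough, then
$$\widetilde f_k(\tau)={\bf 1}_{L\geq R_k^2}\,{\bf 1}_{|L-\tau|\leq R_k}\,f_k(\tau)$$
satisfies $f_k-\widetilde f_k\to0$ in $L^2(\R\times M)$. The joint eigenvalues $(\lambda,E)$ of $(D,L)$ that occur in $\widetilde f_k(\tau)$ satisfy
$$\frac\lambda\tau=\frac\lambda E+O(R_k^{-1}),\qquad\frac\lambda E\in\mathcal K:=\{0\}\cup\Big\{\frac{\pm1}{n+d/2}:n\in\N\Big\}.$$
The point $1/c$ is isolated in the compact set $\mathcal K$. Given $\eta>0$, we can therefore choose a polynomial $q$ with $|q-{\bf 1}_{\{1/c\}}|\leq\eta$ on $\mathcal K$. Then, with $C$ independent of $\eta$,
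$$\limsup\|q(D/\tau)\widetilde f_k-\Pi^cf_k\|_{L^2(\R\times M)}\leq C\eta .$$

For $f$ on $\R\times M$, let $\|f\|_*$ be the norm in $L^2(\R\times M_\fv)$ of the integral of ${\bf 1}_U|f|$ over the fibres. It is at most $\|f\|_{L^2(\R\times U)}$. For every $r$, the sequence $\langle D/\tau\rangle^r\widetilde f_k$ is bounded in $L^2(\R\times M)$. So Lemma~\ref{l:rough}, applied on each fibre with $\eps=1/\tau$, gives $\|q(D/\tau)\widetilde f_k\|_*\to0$. As $\eta$ is arbitrary, $\|\Pi^cf_k\|_*\to0$.

Finally, $(cD-\tau)\Pi^cf_k=\Pi^c(L-\tau)f_k$ is bounded in $L^2(\R\times M)$. On the circle,
$$\|f\|_{L^\infty}\leq C(\|f\|_{L^2}+\|(cD-\tau)f\|_{L^2})$$
uniformly in $\tau$. So the supremum of $|\Pi^cf_k|$ over the fibres is bounded in $L^2(\R\times M_\fv)$. Therefore $\|\Pi^cf_k\|_{L^2(\R\times U)}^2\leq C\|\Pi^cf_k\|_*\to0$. By Plancherel's theorem, $\phi w_k\to0$ in $L^2(I\times U)$. This proves Theorem~\ref{t:exact}.

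\section{Smooth potentials and the failure of unique continuation}\label{s:smooth}

We now prove Theorem~\ref{t:smooth}. As in classical non-uniqueness constructions, we superpose local approximate solutions that follow a singular weight. A real solution of this kind has many zeros, so we cannot simply divide by it. We use random coefficients to make the set where it is small thin, and we correct it on that set.

We work on $G$. Let $Q=2d+2p$ and $N(v,z)=(|v|^4+16|z|^2)^{1/4}$. The balls $B(x,s)=\{y:N(x^{-1}y)<s\}$ have measure $cs^Q$, and $N^{2-Q}$ is harmonic (for $\Delta$) away from the origin \cite{Kap}. Besides hypoellipticity and the maximum principle, we use two facts of potential theory \cite[Chapters~5--8]{BLU}.
\begin{itemize}
\item[(P1)] If $f\geq0$ is continuous and subharmonic near the closure of $B=B(x,s)$, then $f(x)\leq C|B|^{-1}\int_Bf$.
\item[(P2)] The Dirichlet problem with continuous data on a bounded open set $O$ has a solution in $C(\overline O)$ if each boundary point has a barrier. A barrier is a positive superharmonic function, defined in $O$ near that point, which tends to $0$ there.
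\end{itemize}

\subsection{Localized exponential solutions}

\begin{lemma}\label{l:bump}
For every unit $a\in\fv$ and every $\eps\in(0,1]$, there is a real $w\in C_c^\infty(G)$, supported in $\{|v|\leq\eps^{-1},\ |z|\leq\eps^{-3}\}$, such that $w(0)=1$ and
$$|\partial^\alpha w|\leq C_\alpha,\qquad\big|\partial^\alpha\big(e^{-a\cdot v}\Delta(e^{a\cdot v}w)\big)\big|\leq C_{\alpha,l}\,\eps^l$$
for all $\alpha$ and $l$. The constants do not depend on $a$ or $\eps$.
\end{lemma}

\begin{proof}
The function $k(\sigma)=\int_0^\infty e^{-\sigma t}(t+t^2)^{d/2-1}dt$ solves $\sigma k''+(d-\sigma)k'-\frac d2k=0$ for $\sigma>0$. By \eqref{e:twisted}, $e^{i\lambda\cdot z-|\lambda||v|^2/4}k(|\lambda||v|^2/2)$ is harmonic for $v\neq0$. Translate it on the left by $(-2a/|\lambda|,0)$ and normalize it at the origin. We get the harmonic function $e^{a\cdot v}e^{i\lambda\cdot z}q(\lambda,v)$, where
$$q(\lambda,v)=\exp\Big(-\frac{|\lambda||v|^2}4-i\frac{J_\lambda a\cdot v}{|\lambda|}\Big)\,\frac{k\big(\frac{|\lambda|}2\big|v-\frac{2a}{|\lambda|}\big|^2\big)}{k(2/|\lambda|)} .$$

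Take $\lambda=\eps\xi$ with $\frac12\leq|\xi|\leq1$, and $|v|\leq1/\eps$. For $\sigma$ in a compact subset of $(0,\infty)$, the function
$$\eps^{-d/2}k(\sigma/\eps)=\int_0^\infty e^{-\sigma t}(t+\eps t^2)^{d/2-1}dt$$
is bounded below and has bounded derivatives, uniformly in $\eps$. So the quotient in $q$ is a function of $(\xi,\eps v)$ that is bounded with all its derivatives. Hence
$$|\partial_v^\alpha\partial_\xi^\gamma\,[q(\eps\xi,v)]|\leq C_{\alpha,\gamma}\,\eps^{-|\gamma|}e^{-\eps|v|^2/8}.$$

Fix $\vartheta\in C_c^\infty(\{\frac12<|\xi|<1\})$ of integral one, and set
$$w_0(v,z)={\rm Re}\int_\fz e^{i\eps\xi\cdot z}q(\eps\xi,v)\vartheta(\xi)\,d\xi .$$
Then $w_0(0)=1$, and $e^{a\cdot v}w_0$ is harmonic for $|v|<1/\eps$. Integration by parts in $\xi$ gives
$$|\partial^\alpha w_0|\leq C_{\alpha,l}(1+\eps^2|z|)^{-l}e^{-\eps|v|^2/8}.$$
Let $w=\chi(\eps v,\eps^3z)w_0$, where $\chi$ is a real cut-off equal to $1$ near $0$ and supported in $\{|v|<1,|z|<1\}$. Where a derivative falls on the cut-off, all derivatives of $w_0$ are $O(\eps^\infty)$. The coefficients of $\Delta$ are $O(\eps^{-2})$ there, so the lemma follows.
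\end{proof}

\subsection{An approximate solution that is rarely small}
Set
$$\delta=\frac14-(|v|^2-1)^2-|z|^2,\qquad\Omega=\{\delta>0\},\qquad\psi=-\delta^{-2}.$$
We have $\nabla_H\delta=-4(|v|^2-1)v-J_zv$, and the two terms are orthogonal. So $|\nabla_H\delta|^2\geq\frac12(\frac14-\delta)$ on $\Omega$, and $|\nabla_H\psi|\asymp\delta^{-3}$ near $\partial\Omega$.

We call $f\in C^\infty(\Omega)$ {\it moderate} if each of its derivatives is $O(\delta^{-l}e^\psi)$ for some $l$. We call it {\it negligible} if each of them is $O(\delta^le^\psi)$ for all $l$. A moderate function extends by zero to an element of $C_c^\infty(G)$.

Fix a small $\delta_0>0$, and let $y\in\Omega$ with $\delta(y)\leq\delta_0$. Write $\nabla_H\psi(y)=Aa$ with $A>0$ and $|a|=1$. Take $w$ from Lemma~\ref{l:bump} with $\eps=\delta(y)$, and define
$$f_y(y(v,z))=e^{\psi(y)+Aa\cdot v}\,w(Av,A^2z).$$
On the support, $|v|\leq C\delta(y)^2$ and $|z|\leq C\delta(y)^3$. There $\delta\asymp\delta(y)$, and by Taylor's formula
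$$\psi(y(v,z))-\psi(y)-Aa\cdot v=O\big(\delta^{-3}|z|+\delta^{-4}(|v|^2+|z|^2)\big)=O(1).$$
Since $\Delta$ is left-invariant and homogeneous, we get, uniformly in $y$,
$$f_y(y)=e^{\psi(y)},\qquad|\partial^\alpha f_y|\leq C_\alpha\delta^{-6|\alpha|}e^\psi,\qquad|\partial^\alpha\Delta f_y|\leq C_{\alpha,l}\,\delta^le^\psi .$$
In particular, $f_y\geq\frac12e^\psi$ on the Euclidean ball of centre $y$ and radius $\delta(y)^7$.

Cover $\{0<\delta\leq\delta_0\}$ by such balls, with centres $y_j$, in such a way that $\#\{j:\delta(y_j)\geq s\}$ grows polynomially in $1/s$. Let $\xi_j$ be independent random variables, uniform in $[-1,1]$, and set
$$u_0=\sum_j\xi_jf_{y_j}.$$
The sum is locally finite, $u_0$ is moderate and $\Delta u_0$ is negligible. Set
$$\eta=\delta^{3Q+1}e^\psi,\qquad Y=\{x\in\Omega:|u_0(x)|<4\eta(x)\}.$$
If $\delta(x)\leq\delta_0$, then $f_{y_j}(x)\geq\frac12e^{\psi(x)}$ for some $j$. Conditioning on the other coefficients, we see that $x\in Y$ with probability at most $8\delta(x)^{3Q+1}$. By Fubini's theorem, we can fix the $\xi_j$ so that $\int_Y\delta^{-3Q-1}<\infty$. Then $Y\neq\Omega$ and, for $x$ near $\partial\Omega$,
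\begin{equation}\label{e:thin}
|Y\cap B_x|\leq C\delta(x)|B_x|,\qquad B_x:=B(x,\delta(x)^3).
\end{equation}
On $B_x$, both $\delta$ and $e^\psi$ vary by bounded factors.

\subsection{End of the proof of Theorem~\ref{t:smooth}}
Cover $\Omega\setminus Y$ by a family of closed balls $\overline{B(y,s)}$ that is locally finite in $\Omega$ and contained in $\{x\in\Omega:|u_0|>3\eta\}$. Let $O$ be the complement of their union in $\Omega$. It is open, and
$$\{x\in\Omega:|u_0|\leq3\eta\}\subset O\subset Y .$$
Each point of $\partial O$ has a barrier. On one of the balls, take $s^{2-Q}-N(y^{-1}\cdot)^{2-Q}$. On $\partial\Omega$, take $1-e^{-C\delta}$ with $C$ large.

By (P2), there is a real $r\in C(\overline\Omega)$, equal to zero outside $O$, such that $u_0+r$ is harmonic in $O$. We claim that
\begin{equation}\label{e:r}
|r|\leq C_l\,\delta^le^\psi\quad\text{for all }l .
\end{equation}
Let $x=(v_x,z_x)$ be near $\partial\Omega$. Set $e_x=\sup_{B(x,2\delta(x)^3)}|\Delta u_0|$ and $h=e_x|v-v_x|^2/(4d)$, so that $\Delta h=e_x$. The function $|r|+h$ is subharmonic in $B(x,2\delta(x)^3)$. Indeed, in $O$ it is the maximum of the subharmonic functions $h\pm r$, and at the other points it is touched from below by $h$. By (P1) and \eqref{e:thin},
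\begin{equation}\label{e:mean}
|r(x)|\leq C\delta(x)\sup_{B_x}|r|+Ce_x .
\end{equation}
For $s>0$, let $K_s$ be the maximum of $|r|/(\delta^le^\psi+s)$. If $K_s\neq0$, it is attained at some $x\in\Omega$. If $\delta(x)$ is below a threshold that depends only on $l$, then \eqref{e:mean} gives $K_s\leq\frac12K_s+C_l$. Otherwise $K_s\leq C_l\|r\|_\infty$. Letting $s\to0$ proves \eqref{e:r}.

The derivatives of $u_0/\eta$ are bounded by powers of $1/\delta$. So a point near $\partial\Omega$ at which $|u_0|\leq2\eta$ is the centre of a ball of radius $\delta^C$ contained in $O$, for a fixed $C\geq3$. On this ball $\Delta r=-\Delta u_0$. We rescale it to unit size and use the interior hypoelliptic estimates with \eqref{e:r}. This shows that all derivatives of $r$ are $O(\delta^\infty e^\psi)$ on $\{|u_0|\leq2\eta\}$. Let $\chi_1=\chi_0(u_0/\eta)$, where $\chi_0\in C_c^\infty((-2,2),[0,1])$ equals $1$ on $[-1,1]$. Then $\chi_1r$ is negligible.

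The set $Z=\{x\in\Omega:|r|\geq|u_0|/2\}$ is closed in $\Omega$ and contained in $O$. Near $\partial\Omega$ it is contained in $\{|u_0|\leq\eta/2\}$, by \eqref{e:r}. With a partition of unity we obtain $\chi\in C^\infty(\Omega,[0,1])$ that equals $1$ near $Z$, vanishes near $\Omega\setminus O$ and coincides with $\chi_1$ near $\partial\Omega$. We set
$$u=u_0+\chi r .$$
This function is real and moderate, and $\Delta u$ is negligible. It is harmonic near $Z$. Outside $Z$ we have $|u|\geq|u_0|/2>0$; in particular $u\not\equiv0$.

Define $W=\Delta u/u$ outside $Z$ and $W=0$ on $Z$. Then $W\in C^\infty(\Omega)$ and $\Delta u=Wu$. Near $\partial\Omega$, $W$ vanishes where $|u_0|<\eta$, and $|u|\geq\eta/2$ elsewhere. So all derivatives of $W$ are $O(\delta^\infty)$. Extended by zero, $u$ and $W$ belong to $C_c^\infty(G)$ and satisfy $\Delta u=Wu$ on $G$.

After a dilation $(v,z)\mapsto(sv,s^2z)$ and a left translation, the supports lie in an open set that projects injectively into $\mathcal B$. With $\V=-W/2$, the function $u$ is then a non-zero stationary solution of \eqref{e:S} that vanishes on $M\setminus\mathcal B$. This proves Theorem~\ref{t:smooth}.

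\end{document}
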